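\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\let\le\leqslant
\let\ge\geqslant

\title{The diameter of flow reconfiguration graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many modifications along cycles are needed to transform one nowhere-zero flow of a 2-edge-connected graph into another, when all intermediate flows must be nowhere-zero. Let $r$ be the dimension of the cycle space of the graph.
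\begin{itemize}
\item If $A$ is a direct product of four non-trivial abelian groups, such as $\Z_2^4$, then any two nowhere-zero $A$-flows are at distance at most $58r$. This is optimal up to the constant.
\item For every fixed, sufficiently large finite abelian group $A$, any two nowhere-zero $A$-flows are at distance $O(r\log^* r)$.
\item Any two nowhere-zero $210$-flows are at distance $O(r^3)$.
\item Two nowhere-zero $\Z_5$-flows can be at finite but superpolynomial distance, and it is PSPACE-complete to decide whether their distance is finite.
\item For no finite abelian group of order at least 3 do modifications along cycles give a uniform sampler that mixes rapidly on all graphs.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Once the solutions of a combinatorial problem are known to be connected by elementary operations, one wants to know how many operations are needed. For graph colorings this has proved much harder than connectivity. A short induction shows that the $(d+2)$-colorings of a $d$-degenerate graph are connected, but the sequences it produces have exponential length. Cereceda \cite{Cer} conjectured a quadratic bound, and Bousquet and Perarnau \cite{BP} obtained a linear bound with $2d+2$ colors. With few colors, distances can be superpolynomial and reachability is PSPACE-complete \cite{BC}.

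\smallskip

This paper develops the corresponding picture for nowhere-zero flows, whose reconfiguration was introduced by Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner \cite{EHLMNS}. Given a graph $G$ and an abelian group $A$, the graph $\F(G,A)$ has the nowhere-zero $A$-flows of $G$ as vertices, and two flows are adjacent when they differ exactly on a cycle. The graph $\F(G,k)$ is defined in the same way on nowhere-zero $k$-flows.

It is shown in \cite{EHLMNS} that $\F(G,A)$ is connected for every 2-edge-connected graph $G$ if $A=\Z_2^8$ or $A$ is sufficiently large, and that this fails for $A=\Z_5$. Cranston, Li, Su, Wang and Xu \cite{CLSWX} reduced the required order from about $10^{694}$ to $5.3\cdot 10^6$ for 4-edge-connected graphs, and Goel \cite{Goel} proved their conjecture on Eulerian graphs. These results are about connectivity. Polynomial bounds on the diameter are given in \cite{EHLMNS} for planar graphs, by duality with recoloring. For general graphs, the proof in \cite{EHLMNS} contracts a subgraph and replaces each operation in the contracted graph by several operations, so the length is multiplied at each level of the induction. This leads to the following problems.

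\begin{problem}\label{pb:group}
Is there an abelian group $A$, with $|A|\ge 3$, such that the diameter of $\F(G,A)$ is polynomial, or even linear, in the size of $G$ for all 2-edge-connected graphs $G$?
\end{problem}

\begin{problem}\label{pb:int}
Is there an integer $k\ge 5$ such that the diameter of $\F(G,k)$ is polynomial in the size of $G$ for all 2-edge-connected graphs $G$?
\end{problem}

Write $r=|E(G)|-|V(G)|+1$. Our main result gives an optimal answer to Problem \ref{pb:group}: if $A$ is a direct product of four non-trivial abelian groups, then $\F(G,A)$ has diameter at most $58r$ (Theorem \ref{thm:linear}). This covers $\Z_2^4$, and also the group $\Z_2^8$ of \cite{EHLMNS}. If every block of $G$ is a cycle, the diameter is exactly $r$, so only the constant can be improved.

We then remove the assumption on the structure of the group, at almost no cost. For every finite abelian group $A$ with $|A|\ge 5^{42}$, the diameter is $O(r(\log^* r+\log |A|))$, where $\log^*$ is the iterated logarithm (Theorem \ref{thm:large}).

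\smallskip

We also answer Problem \ref{pb:int}: if $k$ has at least four distinct prime divisors, for instance $k=210$, then $\F(G,k)$ has diameter $O(kr^3)$ (Theorem \ref{thm:int}). This is a quantitative solution of Problem 1.2 in \cite{EHLMNS}. For an arbitrary fixed $k$, any two nowhere-zero $k$-flows are at distance $O(r\log^* r)$ if the intermediate flows may exceed the range by an absolute constant (Theorem \ref{thm:slack}).

\smallskip

Two negative results show the limits of these bounds. First, reachability in $\F(G,\Z_5)$ is PSPACE-complete, and components can have superpolynomial diameter (Theorem \ref{thm:pspace}). Second, small diameter does not come with good expansion, which is what random sampling would require. For every finite abelian group $A$ with $|A|\ge 3$, the graph $\F(G,A)$ can have an exponentially narrow bottleneck (Theorem \ref{thm:bottleneck}). This is an unconditional counterpart of the inapproximability of the number of nowhere-zero flows, proved by Goldberg and Jerrum \cite{GJ}.

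\smallskip

The idea behind the upper bounds is to color each edge with a coordinate in which its flow value is non-zero. An edge can receive a new color whenever the corresponding color class does not span it in the cographic matroid. Flow reconfiguration thus reduces to a recoloring problem in a matroid. The target coloring is the partition used by Jaeger \cite{Jae} in his proof of the 8-flow theorem.

\subsection*{Outline} Section \ref{sec:prel} contains preliminaries. The negative results are proved in Section \ref{sec:neg}. In Section \ref{sec:matroid} we give two recoloring procedures for matroids. They are applied to group flows in Section \ref{sec:group} and to integer flows in Section \ref{sec:int}. Section \ref{sec:ccl} discusses what remains to be done.

\section{Preliminaries}\label{sec:prel}

\subsection{Group and integer flows}

Graphs may have multiple edges, and each graph has a fixed reference orientation. An \emph{$A$-flow} is a map from the edges to the abelian group $A$ for which inflow equals outflow at each vertex. A \emph{$k$-flow} is a $\Z$-flow with all absolute values less than $k$. Flows may take the value 0, unless they are said to be \emph{nowhere-zero}. We identify a cycle $C$, traversed in a given direction, with the 2-flow that sends one unit around it. A \emph{move} replaces a nowhere-zero flow $f$ by a nowhere-zero flow $f+aC$, where $a\ne 0$.

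The \emph{cycle rank} of a connected graph $G$ is $|E(G)|-|V(G)|+1$. We always denote the cycle rank of $G$ by $r$, and assume that $r\ge 1$. All implicit constants are absolute, and $\log^* r$ is understood to be at least 1. We use the following standard facts.

\begin{observation}\label{obs:dec}
In a connected graph of cycle rank $r$, every $A$-flow is a sum of at most $r$ flows of the form $aC$, and every 2-flow is a sum of at most $r$ edge-disjoint cycles.
\end{observation}

\begin{theorem}[\cite{Tut}]\label{thm:tutte}
Every $\Z_k$-flow $f$ has a \emph{lift}, that is, a $k$-flow congruent to $f$ modulo $k$.
\end{theorem}

\subsection{The cographic matroid}\label{sec:cographic}

We write $\rk$ and $\cl$ for the rank function and the closure operator of a matroid.

\begin{theorem}[\cite{Edm}]\label{thm:edmonds}
The ground set of a matroid can be partitioned into $t$ (possibly empty) independent sets if and only if $|X|\le t\rk(X)$ for every subset $X$.
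\end{theorem}

If $\{e,e'\}$ is an edge-cut of a 2-edge-connected graph $G$, then every flow has the same value on $e$ and $e'$, up to sign. Contracting $e$ gives a bijection on nowhere-zero flows and on cycles, where a loop counts as a cycle. It therefore preserves the reconfiguration graphs, and it also preserves $r$. \emph{In the proofs of our upper bounds, we may thus assume that $G$ is 3-edge-connected}, allowing loops and one-vertex graphs.

In the \emph{cographic matroid} of $G$, a set $X\subseteq E(G)$ is independent if $G-X$ is connected. This matroid has rank $r$. An edge $e$ is outside $\cl(Z)$ if and only if some cycle contains $e$ and avoids $Z$. The next lemma is the core of Jaeger's argument.

\begin{lemma}[\cite{Jae}]\label{lem:jaeger}
In the cographic matroid of a 3-edge-connected graph, $|X|\le 3\rk(X)$ for every set $X$. In particular, the graph has at most $3r$ edges.
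\end{lemma}

\begin{proof}
If $G-X$ has $c$ components, then $\rk(X)=|X|-c+1$. If $c\ge 2$, at least three edges of $X$ leave each component, so $c\le \frac23|X|$.
\end{proof}

By Theorem \ref{thm:edmonds}, we can fix a partition of $E(G)$ into independent sets $B_1,B_2,B_3$. After enlarging first $B_1$ and then $B_2$, we may assume that $B_1$ is a basis and that $B_2$ is a basis of $E(G)\setminus B_1$. We keep this notation in Sections \ref{sec:group} and \ref{sec:int}.

\section{Long paths and bottlenecks}\label{sec:neg}

\subsection{The case of \texorpdfstring{$\Z_5$}{Z5}}

We start from the existence of a frozen flow.

\begin{theorem}[{\cite[Section 3]{EHLMNS}}]\label{thm:frozen}
There is a connected loopless graph $F$, with at least one edge, such that $\F(F,\Z_5)$ has an isolated vertex.
\end{theorem}

Let $H$ be a graph, and let $L$ assign a proper subset of $\Z_5$ to each edge. An \emph{$L$-flow} is a $\Z_5$-flow $f$ with $f(e)\in L(e)$ for all $e$. Let $\F(H,L)$ be the graph on the $L$-flows in which two flows are adjacent when they differ exactly on a cycle.

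\begin{lemma}\label{lem:lists}
If $H$ has an $L$-flow, one can construct in polynomial time a 2-edge-connected graph $G$ with $O(|E(H)|)$ edges, together with an explicit isomorphism from $\F(H,L)$ to a union of components of $\F(G,\Z_5)$.
\end{lemma}

\begin{proof}
Fix an arc $xy$ of the graph $F$ of Theorem \ref{thm:frozen}. Given $b\ne 0$, multiply the isolated flow by a scalar so that $xy$ has value $b$. The flow remains isolated. Now detach this arc from $y$, and let it end at a new vertex $y'$. The resulting \emph{$b$-gadget} carries the value $b$ from $y$ to $y'$.

Consider an arc $e$ of $H$, with $\Z_5\setminus L(e)=\{b_1,\dots,b_t\}$. Replace $e$ by a directed path with $t$ arcs. For each $i$ with $b_i\ne0$, add a $b_i$-gadget in parallel with the $i$-th arc. Let $G$ be the resulting graph. An $L$-flow $f$ gives a nowhere-zero flow of $G$, in which the $i$-th arc has value $f(e)-b_i$.

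A cycle of $G$ that uses an edge of a gadget meets this gadget in a cycle or in a path from $y$ to $y'$. In both cases these edges form a cycle of $F$, so no move is possible along it. The other cycles of $G$ correspond to the cycles of $H$, and the moves along them correspond to the edges of $\F(H,L)$. Finally, $G$ has no bridge since it has a nowhere-zero flow. We make it connected by identifying one vertex from each component, which creates no cycle.
\end{proof}

The \emph{solution graph} of a Boolean formula has the satisfying assignments as vertices, two of them being adjacent if they differ in one variable.

\begin{theorem}[\cite{GKMP}]\label{thm:sat}
It is PSPACE-complete to decide whether two given satisfying assignments of a 3-CNF formula are connected in its solution graph. Moreover, for every even $n$, there is a 3-CNF formula with $n$ variables and $O(n^2)$ clauses whose solution graph is a path of length $2^{\Omega(n)}$.
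\end{theorem}

\begin{theorem}\label{thm:pspace}
It is PSPACE-complete to decide whether two given nowhere-zero $\Z_5$-flows of a 2-edge-connected graph $G$ are connected in $\F(G,\Z_5)$. Moreover, for infinitely many such graphs $G$, some component of $\F(G,\Z_5)$ has diameter $2^{\Omega(\sqrt{|E(G)|})}$.
\end{theorem}

\begin{proof}
Membership in PSPACE follows from Savitch's theorem. Consider a 3-CNF formula with variables $x_1,\dots,x_n$. We may assume that every variable occurs, that no clause contains two opposite literals, and that each clause has exactly three literals, numbered $0,1,2$ (repetitions are allowed). For each clause $c$ introduce variables $y_{c,0},y_{c,1},y_{c,2}\in\{0,1\}$ and $z_c\in\{0,1,2\}$. For $i=0,1,2$, impose the constraints
\[
z_c=i\ \Longrightarrow\ y_{c,i}=1,\qquad\qquad y_{c,i}=1\ \Longrightarrow\ \text{literal $i$ of $c$ is true}.
\]
An assignment of the $x$-variables extends to a solution of this system if and only if it satisfies the formula. Any two extensions of the same assignment are connected by changes of single variables: for each clause, set $y_{c,i}=1$ for all true literals, change $z_c$, and then reset the $y_{c,i}$. Two adjacent satisfying assignments have extensions with the same $y$- and $z$-values, since each clause has a literal that is true in both.

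\smallskip

We now encode the system by $L$-flows. For each variable $w$, take a directed cycle $C_w$ whose edges are alternately \emph{private} and \emph{shared}, with one shared edge for each constraint involving $w$. For each constraint, identify its two shared edges. They are identified in opposite directions for the constraints between $z_c$ and $y_{c,2}$, and in the same direction otherwise. Call the resulting graph $H$. To an assignment of all the variables we associate the $\Z_5$-flow
\[
\sum_{v}x_vC_{x_v}+\sum_c z_cC_{z_c}+\sum_{c,i}2y_{c,i}C_{y_{c,i}}.
\]
The private edges of the $x$-, $y$- and $z$-cycles receive the lists $\{0,1\}$, $\{0,2\}$ and $\{0,1,2\}$, respectively. A shared edge, oriented along its $x$- or $z$-cycle, has value $x_v+2y_{c,i}$, or $z_c+2y_{c,i}$ with $i\le 1$, or $z_c-2y_{c,2}$. Its constraint forbids exactly one pair of values. In each case, no other pair gives the same element of $\Z_5$, and we let the list of the edge consist of the four remaining elements. Thus an assignment gives an $L$-flow exactly when it is a solution, and changing one variable changes the flow on one cycle.

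Conversely, consider a neighbor in $\F(H,L)$ of the flow of a solution. Suppose that it is obtained by adding $\pm1$ along a cycle. This cycle avoids the private edges of the $y$-cycles, and the other edges of $H$ form the disjoint union of the $x$- and $z$-cycles. So a single variable is changed. Suppose instead that $\pm 2$ is added. Then the cycle avoids the private edges of the $x$-cycles, so it lies in the union of the four cycles of one clause. These four cycles generate all flows in their union, and the coefficient of each can be read on its private edges. The new flow therefore comes from a solution with the same $x$-values.

Hence two solutions are connected in $\F(H,L)$ if and only if their $x$-values are connected in the solution graph, and their distance is at least the distance in the solution graph. We conclude with Lemma \ref{lem:lists} and Theorem \ref{thm:sat}.
\end{proof}

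\subsection{Expansion}

\begin{theorem}\label{thm:bottleneck}
Let $A$ be an abelian group of finite order $q\ge 3$. For every $\ell\ge1$ there is a 3-edge-connected graph $G$ with $12\ell+3$ edges, and a partition $S_0,S_1,S_2$ of the vertices of $\F(G,A)$, such that no edge joins $S_1$ to $S_2$, $|S_1|=|S_2|>0$, and
\[
|S_0|\le q^4\left(\tfrac{q-2}{q-1}\right)^{\ell}|S_1|.
\]
\end{theorem}

\begin{proof}
Start with $K_{3,3}$, with parts $\{v_0,v_1,v_2\}$ and $\{w_0,w_1,w_2\}$. Replace each of the six edges at $w_1$ and $w_2$ by a path of length $\ell$ with all edges doubled. The resulting graph $G$ is 3-edge-connected.

A nowhere-zero flow of $G$ induces one of the $q^4$ flows of $K_{3,3}$, and this flow is non-zero on the edges at $w_0$. If such a flow is non-zero on exactly $j$ of the other six edges, then it is induced by $(q-2)^{j\ell}(q-1)^{(6-j)\ell}$ nowhere-zero flows of $G$. Conservation at $v_0,v_1,v_2$ gives $j\ge 3$. If $j=3$, then the three edges are all at $w_1$ or all at $w_2$, since no vertex has exactly one non-zero edge. Let $S_1$ and $S_2$ be the corresponding sets of flows of $G$, and let $S_0$ contain the rest. The sets $S_1$ and $S_2$ have the same size, and are non-empty since $q\ge3$. The bound on $|S_0|$ follows from the count above. A flow in $S_1$ and a flow in $S_2$ differ on at least three edges at $w_1$, so they are not adjacent.
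\end{proof}

Consider any Markov chain that moves along the edges of $\F(G,A)$ and has uniform stationary distribution. The set $S_1$ has bottleneck ratio at most $|S_0|/|S_1|$, so the mixing time is exponential in $\ell$ for fixed $A$ (see \cite[Section 7.2]{LP}).

\section{Recoloring matroids}\label{sec:matroid}

A \emph{coloring} of a matroid is an arbitrary partition of its ground set into labelled, possibly empty classes $Z_1,\dots,Z_s$. The classes need not be independent. A \emph{step} gives color $j$ to one element $e\notin\cl(Z_j)$. A \emph{round} gives color $j$ to all elements of a set $I$ such that $\rk(Z_j\cup I)=\rk(Z_j)+|I|$.

\subsection{A linear number of steps}

The first procedure performs the exchanges of Edmonds' partition algorithm \cite{Edm} one at a time, starting from the far end of an augmenting path. Bounds on the length of augmenting paths in terms of the deficiency appear in \cite{Cun}, and logarithmic bounds in the presence of spare colors appear, for forests, in \cite{HSV}. Here we need to handle dependent classes and a prescribed target. We show that at deficiency $D$ the paths have length $O(1+\log(m/D))$, which sums to $O(m)$.

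\begin{lemma}\label{lem:steps}
Let $t\in\{2,3\}$. Consider a matroid with $m$ elements that is partitioned into $t$ independent sets, one of which is a basis $B$. Every coloring with $t+1$ colors can be transformed into a coloring with $Z_1=B$ in at most $|B|+\frac92m$ steps.
\end{lemma}

\begin{proof}
For the current coloring, let $W=Z_1\setminus B$, $U=B\setminus Z_1$, and
\[
D=|W|+\sum_{j=2}^{t+1}\bigl(|Z_j|-\rk(Z_j)\bigr).
\]
Elements of $B\cap Z_1$ will never be recolored. As long as some element of $U$ is outside $\cl(Z_1)$, we give it color 1. This does not increase $D$, and happens at most $|B|$ times in total. When there is no such element, $Z_1$ spans $B$, so $|Z_1|\ge|B|$ and
\begin{equation}\label{eq:U}
|U|\le |W|\le D.
\end{equation}
If $D=0$ we are done. Otherwise, we show how to decrease $D$ in at most $2+\log_{3/2}(m/D)$ steps. This suffices, since $m^m/m!\le e^m$ gives
\[
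\sum_{D=1}^m\left(2+\log_{3/2}\frac mD\right)\le 2m+\frac{m}{\ln(3/2)}\le\frac92m .
\]

For $j\ge2$, let $K_j$ be the union of the circuits contained in $Z_j$. The set $Z_j\setminus K_j$ is independent after contracting $K_j$. Hence, for every $X\subseteq\cl(Z_j)$, there is a unique minimal set $Y_j(X)$ such that $K_j\subseteq Y_j(X)\subseteq Z_j$ and $X\subseteq \cl(Y_j(X))$. It contains $X\cap Z_j$, and
\begin{equation}\label{eq:null}
|Y_j(X)|-\rk(Y_j(X))=|Z_j|-\rk(Z_j).
\end{equation}
Call an element \emph{free} if it is outside $\cl(Z_j)$ for some $j\ge2$. Let $X_0=W\cup K_2\cup\dots\cup K_{t+1}$. As long as $X_i$ has no free element, define
\[
X_{i+1}=W\cup Y_2(X_i)\cup\dots\cup Y_{t+1}(X_i).
\]
Then $X_i\subseteq X_{i+1}$, and \eqref{eq:null} gives $|X_{i+1}|\ge D+t\rk(X_i)$. On the other hand, $X_i\cap B\subseteq U$, and $X_i\setminus B$ is covered by $t-1$ independent sets. So \eqref{eq:U} gives $|X_i|\le D+(t-1)\rk(X_i)$. As $t\le 3$, we obtain
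\[
|X_{i+1}|-D\ge\tfrac32\,(|X_i|-D).
\]
We also have $|X_1|-D\ge t\rk(X_0)\ge|X_0|\ge D$ if $X_1$ is defined. Thus $m\ge |X_i|\ge(3/2)^{i-1}D$ for $i\ge1$. The construction therefore stops at a set $X_\ell$ with a free element $x$, where $\ell\le1+\log_{3/2}(m/D)$.

Give $x$ a color $j'\ge2$ such that $x\notin\cl(Z_{j'})$. This creates no circuit in $Z_{j'}$. If $\ell=0$, then $x$ was in $W$ or in a circuit of its class, so $D$ decreases.

Suppose that $\ell\ge1$. Then $x\notin X_{\ell-1}$, so $x\in Y_j(X_{\ell-1})\setminus K_j$, where $j\ge 2$ is the old color of $x$. The step changes none of $W,U,D,K_2,\dots,K_{t+1}$. For $i\le \ell-2$, the sets $Y_2(X_i),\dots,Y_{t+1}(X_i)$ lie in $X_{\ell-1}$ and thus avoid $x$, so they are still the minimal sets spanning $X_i$. The new coloring therefore has the same sets $X_0,\dots,X_{\ell-1}$. Since $x\in Y_j(X_{\ell-1})$, the set $Z_j\setminus\{x\}$ does not span $X_{\ell-1}$, so $X_{\ell-1}$ now has a free element. We have decreased $\ell$ by one, and after $\ell+1$ steps in total $D$ decreases.
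\end{proof}

\begin{corollary}\label{cor:steps}
Let $G$ be 3-edge-connected, and let $B_1,B_2,B_3$ be as in Section \ref{sec:cographic}. Every coloring of the cographic matroid of $G$ with four colors can be transformed into $(B_1,B_2,B_3,\emptyset)$ in at most $\frac{51}2r$ steps.
\end{corollary}

\begin{proof}
Let $m=|E(G)|\le 3r$. Apply Lemma \ref{lem:steps} with $t=3$ to reach $Z_1=B_1$. Apply it with $t=2$ to the restriction to $B_2\cup B_3$, with colors $2,3,4$, to reach $Z_2=B_2$. Finally, give color 3 to the elements of the independent set $B_3$ one at a time. The number of steps is at most $m+\frac92m+\frac92(m-r)\le\frac{51}2r$.
\end{proof}

\subsection{A small number of rounds}

The second procedure uses more colors, and gathers the elements into five classes at a geometric rate.

\begin{lemma}\label{lem:rounds}
Let $N$ be a colored matroid in which $|X|\le3\rk(X)$ for every set $X$. Let $J$ be a set of 30 colors whose classes contain at most $u$ elements in total. Then there is a set $P\subseteq J$ of five colors such that, after one round in each color of $P$, at most $\frac56u$ elements of $N$ have a color outside $P$.
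\end{lemma}

\begin{proof}
Let $P$ consist of the five colors of $J$ with the smallest classes, and let $Z$ be the union of these classes. Then $|Z|\le u/6$. Choose $X\supseteq Z$ maximizing $|X|-5\rk(X)$. We have
\[
-\tfrac23|X|\ge|X|-5\rk(X)\ge|Z|-5\rk(Z)\ge-4|Z|,
\]
so $|X\setminus Z|\le5|Z|\le\frac56u$. By the choice of $X$, every set $Y$ disjoint from $X$ satisfies $|Y|\le5(\rk(X\cup Y)-\rk(X))$. By Theorem \ref{thm:edmonds}, the complement of $X$ has a partition $(I_j)_{j\in P}$ into independent sets of $N/X$. Since $Z_j\subseteq X$ for $j\in P$, giving color $j$ to $I_j$ is a round. After these five rounds, only the elements of $X\setminus Z$ have a color outside $P$.
\end{proof}

\section{Group flow reconfiguration}\label{sec:group}

\subsection{Direct products}

We can now prove our main result. Its second sentence will be used in Section \ref{sec:int}.

\begin{theorem}\label{thm:linear}
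Let $A=A_1\times A_2\times A_3\times A_4$, where each $A_j$ is a non-trivial abelian group. For every 2-edge-connected graph $G$ of cycle rank $r$, any two vertices of $\F(G,A)$ are joined by a sequence of at most $58r$ moves. Each of these moves adds an element of some factor $A_j$ along a cycle, and every edge of this cycle is non-zero in some coordinate other than $j$.
\end{theorem}

\begin{proof}
We may assume that $G$ is 3-edge-connected. Say that a flow $f=(f_1,f_2,f_3,f_4)$ \emph{fits} a coloring $(Z_1,Z_2,Z_3,Z_4)$ of $E(G)$ if $f_j$ is non-zero on $Z_j$ for each $j$. A flow is nowhere-zero if and only if it fits some coloring. Adding an element of $A_j$ along a cycle that avoids $Z_j$ preserves the fit. All our moves will have this form, which gives the second sentence of the theorem.

Suppose that $f$ fits a coloring, and consider a step of the cographic matroid that gives color $j$ to $e$. As $e\notin\cl(Z_j)$, some cycle $C$ contains $e$ and avoids $Z_j$. If $f_j(e)=0$, add a non-zero element of $A_j$ along $C$. Otherwise do nothing. The resulting flow fits the new coloring, so each step costs at most one move. By Corollary \ref{cor:steps}, with at most $51r$ moves in total we can transform the two given flows into flows $f$ and $g$ that both fit $(B_1,B_2,B_3,\emptyset)$.

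It remains to transform $f$ into $g$. For $j=1,2,3$ in turn, give color 4 to the edges of $B_j$. This takes $|B_j|$ steps, since $B_j$ is independent. Color $j$ is now unused, so by Observation \ref{obs:dec} we can change the $j$-th coordinate into $g_j$ with at most $r$ moves. The flow then fits $(B_1,B_2,B_3,\emptyset)$ again, and we return to this coloring. Finally, change the fourth coordinate into $g_4$. This last part takes at most $|E(G)|+4r\le7r$ moves.
\end{proof}

\subsection{Large abelian groups}\label{sec:large}

A group of prime order has no coordinates, so we simulate them by digits. These digits must stay bounded, and this makes each change more expensive. We therefore work with rounds rather than steps, and perform most rounds in subgraphs of small cycle rank.

\smallskip

Say that $a_1,\dots,a_s\in A$ are \emph{separated} if the $5^s$ sums $\sum_j\varepsilon_ja_j$, with $\varepsilon\in\{-2,\dots,2\}^s$, are distinct. For example, $1,5,\dots,5^{s-1}$ are separated in $\Z$, and in $\Z_n$ if $n\ge5^s$. Up to and including Lemma \ref{lem:canonical}, we fix a 3-edge-connected graph $G$, an abelian group $A$ (possibly infinite), and separated elements $a_1,\dots,a_{40}$ of $A$.

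Let $h$ be an $A$-flow. For each edge $e$, there is at most one vector $d(e)\in\{-2,\dots,2\}^{40}$ such that $h(e)+\sum_jd_j(e)a_j=0$. If there is none, set $d(e)=(1,\dots,1)$. Let $p^h_j(e)=1$ if $d_j(e)=0$, and let $p^h_j(e)=0$ otherwise. If $|\varepsilon_j|=p_j^h(e)$, then $\varepsilon_j\ne d_j(e)$. This gives the following.

\begin{observation}\label{obs:cert}
If $\varepsilon\in\{-2,\dots,2\}^{40}$ and $|\varepsilon_j|=p^h_j(e)$ for some $j$, then $h(e)+\sum_i\varepsilon_ia_i\ne0$.
\end{observation}

An \emph{$h$-configuration} consists of 2-flows $\chi_1,\dots,\chi_{40}$, called \emph{digits}, and a coloring $Z_1,\dots,Z_{40}$ of $E(G)$ such that $|\chi_j|=p^h_j$ on $Z_j$ for every $j$. It \emph{represents} the flow $h+\sum_ja_j\chi_j$, which is nowhere-zero by Observation \ref{obs:cert}. The \emph{cost} of passing from one configuration to another is the number of moves that we use between the flows they represent.

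\begin{lemma}\label{lem:digit}
Consider an $h$-configuration and a 2-flow $\chi_j'$ such that $|\chi'_j|=|\chi_j|$ on $Z_j$. If $\chi_j$ and $\chi_j'$ are supported in a connected subgraph of cycle rank $\rho$, then $\chi_j$ can be replaced by $\chi'_j$ at cost at most $2\rho$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tutte}, there is a 2-flow $\eta$ congruent to $\chi_j'-\chi_j$ modulo 2. It vanishes on $Z_j$. The flow $\chi'_j-\chi_j-\eta$ has even values, of absolute value at most 3, so it equals $2\xi$ for a 2-flow $\xi$. Write each of $\eta$ and $\xi$ as a sum of at most $\rho$ edge-disjoint cycles. Add the cycles of $\eta$ to the $j$-th digit one at a time, and then add twice each cycle of $\xi$.

Throughout the process, the $j$-th digit of an edge $e$ is $\chi_j(e)$, $\chi_j(e)+\eta(e)$ or $\chi'_j(e)$. It thus stays in $\{-2,\dots,2\}$, and its absolute value does not change if $e\in Z_j$. The other digits are untouched. By Observation \ref{obs:cert}, all intermediate flows are nowhere-zero.
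\end{proof}

\begin{lemma}\label{lem:concentrate}
Every $h$-configuration can be transformed, at cost $O(r\log^*r)$, into an $h$-configuration with at most five non-empty classes.
\end{lemma}

\begin{proof}
We first explain how to perform a round of the cographic matroid that gives color $j$ to a set $I$. Each $e\in I$ lies on a cycle that avoids $Z_j\cup I\setminus\{e\}$. Adding some of these cycles to $\chi_j$ modulo 2, we obtain a $\Z_2$-flow that agrees with $p^h_j$ on $Z_j\cup I$. Lift it to a 2-flow $\chi_j'$, apply Lemma \ref{lem:digit}, and then recolor $I$. The cost is at most $2r$.

Rounds inside a small set $X\subseteq E(G)$ can be made cheaper. Let $H_X$ be the union of $X$ and a maximal spanning forest of $G-X$. This graph is connected and has cycle rank at most $|X|$. By adding fundamental cycles of the forest in $G-X$, any $\Z_2$-flow can be turned into one that is supported in $H_X$ and has the same values on $X$. So if $Z_j\subseteq X$, we can make $\chi_j$ supported in $H_X$ at cost at most $2r$. From then on, a round in color $j$ with $I\subseteq X$ costs at most $2|X|$, since we can choose $\chi'_j$ supported in $H_X$ as well.

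\smallskip

Let $m=|E(G)|\le3r$. Call a configuration \emph{$u$-concentrated} if there are five colors whose classes contain all but at most $u$ edges. We claim that, for every real $u$ with $1\le u\le m$, a $u$-concentrated configuration can be made $(2^{-m/u}u)$-concentrated at cost $O(r)$.

Let $P_0$ be the set of five colors, and let $X$ be the set of edges with one of the other 35 colors, so $|X|\le u$. Make these 35 digits supported in $H_X$, at cost at most $70r$. Now apply Lemma \ref{lem:rounds} to the restriction of the cographic matroid to $X$, with these 35 colors, $4\lceil m/u\rceil$ times in succession. The hypothesis holds by Lemma \ref{lem:jaeger}. In the first application, $J$ consists of any 30 of these colors. In each later one, it consists of the 30 colors outside the set $P$ given by the previous application. The cost is at most
\[
4\lceil m/u\rceil\cdot5\cdot2u\le80m .
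\]
Let $P_1$ be the set given by the last application. Since $(5/6)^4<1/2$, the 30 colors outside $P_0\cup P_1$ now appear on at most $2^{-m/u}u$ edges. Apply Lemma \ref{lem:rounds} once more, to the whole matroid and these 30 colors, at cost at most $10r$. This proves the claim.

Every configuration is $m$-concentrated. Each use of the claim replaces the ratio $x=m/u$ by at least $2^x$, so after $O(\log^*r)$ uses we have $u<1$.
\end{proof}

Once few colors are in use, we can change the base flow $h$. As with the composite flows of \cite{EHLMNS}, one set of coordinates keeps the flow nowhere-zero while another is rewritten.

\begin{lemma}\label{lem:base}
Let $h'=h+b\,\omega$, where $b\in A$ and $\omega$ is a 2-flow. Consider an $h$-configuration in which three colors $j_1,j_2,j_3$ are unused. At cost at most $7r$, it can be transformed into an $h'$-configuration that uses only these three colors.
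\end{lemma}

\begin{proof}
For $i=1,2,3$, the set $B_i$ is independent, so some 2-flow has absolute value $p^{h'}_{j_i}$ on $B_i$. By Lemma \ref{lem:digit}, we can make this flow the digit of color $j_i$, at total cost at most $6r$. The digits now form an $h$-configuration with the old coloring, and an $h'$-configuration with the classes $Z_{j_i}=B_i$. So both $h+\sum_ja_j\chi_j$ and $h'+\sum_ja_j\chi_j$ are nowhere-zero. Write $\omega$ as a sum of at most $r$ edge-disjoint cycles, and add $b$ along each of them. At every moment, each edge has its value from one of these two flows.
\end{proof}

\begin{lemma}\label{lem:canonical}
There is a nowhere-zero $A$-flow $f^*$ with the following property. Let $f$ be a nowhere-zero $A$-flow, and let $f=h_0,h_1,\dots,h_n=0$ be $A$-flows such that each $h_{i+1}-h_i$ has the form $b\,\omega$, with $b\in A$ and $\omega$ a 2-flow. Then $f$ can be transformed into $f^*$ by $O(r(\log^*r+n))$ moves. Throughout this sequence, the value of each edge $e$ has the form $h_i(e)+\sum_j\varepsilon_ja_j$ with $\varepsilon\in\{-2,\dots,2\}^{40}$.
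\end{lemma}

\begin{proof}
For $j=1,2,3$, fix a 2-flow $\chi_j^*$ that is non-zero on $B_j$, and let $f^*=\sum_{j=1}^3a_j\chi_j^*$. This flow is represented by a $0$-configuration with classes $B_1,B_2,B_3$.

Take $h=f$. As $f$ is nowhere-zero, $d(e)\ne0$ for every edge $e$, so we can give $e$ a color $j$ with $p_j^f(e)=0$. With all digits equal to zero, this is an $f$-configuration representing $f$. Apply Lemma \ref{lem:concentrate}, and then apply Lemma \ref{lem:base} $n$ times, always choosing the three unused colors outside $\{1,2,3\}$. We reach a $0$-configuration in which colors $1,2,3$ are unused. By Lemma \ref{lem:digit}, we can set the first three digits to $\chi_1^*,\chi_2^*,\chi_3^*$, pass to the coloring $B_1,B_2,B_3$, and set all other digits to zero, at cost $O(r)$. The form of the intermediate values follows from the proofs of Lemmas \ref{lem:digit} and \ref{lem:base}.
\end{proof}

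\begin{theorem}\label{thm:large}
Let $A$ be a finite abelian group with $|A|\ge5^{42}$. For every 2-edge-connected graph $G$ of cycle rank $r$, the graph $\F(G,A)$ has diameter $O(r(\log^*r+\log|A|))$.
\end{theorem}

\begin{proof}
We may assume that $G$ is 3-edge-connected. By Theorem \ref{thm:linear}, we may also assume that $A$ is a product of at most three cyclic groups $\Z_{n_i}$. Then $\sum_i\lfloor\log_5n_i\rfloor>42-3$, so taking powers of 5 in each factor gives 40 separated elements.

By Lemma \ref{lem:canonical}, it suffices to write every $A$-flow as a sum of $O(\log|A|)$ flows of the form $b\,\omega$. We treat each factor separately, and lift the corresponding coordinate to an integer flow $g$ by Theorem \ref{thm:tutte}. Suppose that $|g|\le2^\ell$ with $\ell\ge1$, and let $\omega$ be a 2-flow congruent to $g$ modulo 2. Then $g=\omega+2g'$, where $|g'|\le2^{\ell-1}$. By induction, $g$ is a sum of $\ell+1$ multiples of 2-flows.
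\end{proof}

\section{Integer flow reconfiguration}\label{sec:int}

Applying Section \ref{sec:large} with $A=\Z$ gives an almost linear bound, with an additive loss in the range.

\begin{theorem}\label{thm:slack}
Let $k\ge2$, and let $G$ be a 2-edge-connected graph of cycle rank $r$. Any two nowhere-zero $k$-flows of $G$ are at distance $O(r(\log^*r+k))$ in $\F(G,k+5^{40})$.
\end{theorem}

\begin{proof}
Let $h$ be an integer flow with maximum absolute value $\mu\ge1$. By the integrality of network flows, there is an integer flow $\omega$ with $\lfloor h/\mu\rfloor\le\omega\le\lceil h/\mu\rceil$. Then $\omega$ is a 2-flow and $|h-\omega|\le\mu-1$. So every $k$-flow can be reduced to 0 by subtracting at most $k-1$ 2-flows, in such a way that all intermediate flows are $k$-flows. Now apply Lemma \ref{lem:canonical} with $a_j=5^{j-1}$, and note that $2\sum_ja_j<5^{40}$.
\end{proof}

To avoid the loss, we lift the moves of Theorem \ref{thm:linear}. We do not lift such a move directly, but decompose it into moves along suitably directed cycles.

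\begin{lemma}\label{lem:lift}
Let $k=p\lambda$, with integers $p,\lambda\ge2$. Let $f$ be a nowhere-zero $\Z_k$-flow in a connected graph $G$ of cycle rank $r$, and let $C$ be a cycle on which no value of $f$ is divisible by $\lambda$. Then, for every integer $x$, any lift of $f$ and any lift of $f+x\lambda C$ are at distance at most $kr^2$ in $\F(G,k)$.
\end{lemma}

\begin{proof}
Two lifts of the same nowhere-zero $\Z_k$-flow differ by $k$ times a 2-flow, so they are at distance at most $r$ by Observation \ref{obs:dec} (see also \cite[Section 5]{EHLMNS}).

Let $g$ be a $\lambda$-flow congruent to $f$ modulo $\lambda$, and orient $G$ so that $g\ge0$. Each component of $\supp(g)$ is strongly connected. Directed ear decompositions of these components give at most $r$ directed cycles that generate all integer flows supported in $\supp(g)$. Since $C\subseteq\supp(g)$, we can pass from $f$ to $f+x\lambda C$ by at most $(p-1)r$ operations $f'\mapsto f'-\lambda Q$, where $Q$ is a directed cycle of $\supp(g)$. Each flow $f'$ in this sequence is congruent to $g$ modulo $\lambda$ and agrees with $f$ outside $\supp(g)$, so it is nowhere-zero.

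Consider one such operation. Let $h$ be a lift of the $\Z_p$-flow $(f'-g)/\lambda$. Both $g$ and $g-\lambda Q$ are $\lambda$-flows, because $g$ is positive on $Q$. Hence $g+\lambda h$ and $g-\lambda Q+\lambda h$ have absolute values at most $\lambda-1+\lambda(p-1)=k-1$. They are lifts of $f'$ and $f'-\lambda Q$, and they are adjacent in $\F(G,k)$. Changing the lift before each operation and at the end, we use at most $(p-1)r(r+1)+r\le2pr^2\le kr^2$ moves.
\end{proof}

\begin{theorem}\label{thm:int}
Let $k$ be a positive integer with at least four distinct prime divisors. For every 2-edge-connected graph $G$ of cycle rank $r$, the graph $\F(G,k)$ has diameter at most $58kr^3$.
\end{theorem}

\begin{proof}
Write $k=k_1k_2k_3k_4$, where the $k_j\ge2$ are pairwise coprime. Then $\Z_k=A_1\times A_2\times A_3\times A_4$, where $A_j$ is generated by $k/k_j$. An element is non-zero in some coordinate other than $j$ if and only if it is not divisible by $k/k_j$. Given two nowhere-zero $k$-flows, join their reductions modulo $k$ by Theorem \ref{thm:linear}, and apply Lemma \ref{lem:lift} to each move, with $\lambda=k/k_j$. If the two reductions are equal, apply the first sentence of the proof of Lemma \ref{lem:lift} instead.
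\end{proof}

\section{Conclusion}\label{sec:ccl}

\subsection*{Linear bounds} The factor $\log^*r$ in Theorem \ref{thm:large} comes from the need to keep the digits bounded, and we have not been able to remove it. It is possible that the order of magnitude of the diameter depends on the structure of the group.

\begin{problem}
Is there a prime $p\ge 7$ such that $\F(G,\Z_p)$ has diameter $O(r)$ for every 2-edge-connected graph $G$? Is there an integer $k\ge5$ for which the same holds for $\F(G,k)$?
\end{problem}

\subsection*{Final remarks} Our upper bounds rest on a partition of the edges into three independent sets, each of which needs its own coordinate. They say nothing about $\Z_6$ and $\Z_7$. In particular, we do not know whether $\F(G,\Z_6)$ is always connected, which would be the reconfiguration counterpart of Seymour's 6-flow theorem \cite{Sey}.

\end{document}
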